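# A short proof for the Lambert problem with drag

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ureña proved that any two points of the punctured plane can be joined, in any prescribed time, by a Keplerian motion with position-dependent linear drag. We give a short proof, consisting of one elementary estimate and one application of the Poincaré–Miranda theorem on a rectangle. It needs no regularization and no analysis of collisions. It also removes the hypothesis on the gradient of the drag coefficient, which answers a question of Ureña.

## 1. The theorem

Consider the equation

$$
\ddot x+D(x)\dot x=-\frac{x}{|x|^3},\qquad x\in\mathbb R^2\setminus\{0\},\tag{K}
$$

where $D\ge0$. Identify $\mathbb R^2$ with $\mathbb C$, write $x=re^{i\theta}$, and let $c=\det(x,\dot x)$ be the angular momentum. Then (K) is equivalent to

$$
\ddot r+D\dot r=\frac{c^2}{r^3}-\frac1{r^2},\qquad \dot c=-Dc,\qquad \dot\theta=\frac{c}{r^2}.\tag{1}
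$$

The sign of $c$ is constant, so a solution is *rectilinear* ($c=0$), *counterclockwise* ($c>0$) or *clockwise* ($c<0$). An *arc from $A$ to $B$ with flight time $T$* is a classical, collision-free solution on $[0,T]$ with $x(0)=A$, $x(T)=B$ and $|\theta(T)-\theta(0)|<2\pi$.

**Theorem 1.** *Let $D:\mathbb R^2\setminus\{0\}\to[0,\infty)$ be locally Lipschitz, and bounded near the origin. Let $T>0$ and $A,B\ne0$.*

*(a) If $A$ and $B$ lie on the same ray from the origin, there is exactly one rectilinear arc from $A$ to $B$ with flight time $T$.*

*(b) Otherwise, there are at least one clockwise arc and at least one counterclockwise arc from $A$ to $B$ with flight time $T$.*

### Previous results

For $D=0$ this is the classical Lambert problem, where existence and uniqueness are due to Simó [6]; see also Albouy and Ureña [1].

With drag, the theorem is due to Ureña [7, Theorem 1.1], whose proof is the only one I know of. He works on the translated interval $[-T,0]$ and assumes that $D\ge0$ is $C^1$ and satisfies

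- **[D₁]** $D$ is bounded;
- **[D₂]** $\sqrt{|x|}\,\nabla D(x)\to0$ as $x\to0$.

He continues the rectilinear solution by a Brouwer degree argument. This requires four ingredients (section and statement numbers refer to the arXiv version):

- nondegeneracy of rectilinear solutions (§3);
- global backward existence of nonrectilinear solutions (§6);
- a bound on arrival velocities (§7);
- continuous extension of the position map through collisions, obtained from collision asymptotics and Levi-Civita regularization (§§8–10).

### What is new

The proof in Sections 2 and 3 uses none of these four ingredients. Its main point is that an arc which comes close to the origin must touch a certain hyperbola, and this forces its energy to be large. Large energy is incompatible with the prescribed flight time. So arcs keep an explicit distance from the origin, and the singularity can be truncated before shooting.

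Theorem 1 contains Ureña's theorem and does not assume [D₂]. Whether [D₂] can be avoided was asked in [7, §1, remark (i)]. Section 4, which is not needed for Theorem 1, addresses the other hypothesis: $D(x)=o(|x|^{-3/2})$ at the origin is sufficient, while $D(x)=O(|x|^{-3/2})$ is not.

The short uniqueness argument for (a) is Ureña's [7, Lemma 3.1] and is reproduced in full. He also applies the second-derivative test to linear functions of $x$ [7, Corollary 4.4]. We apply it to the function in the classical focal equation of a hyperbola. The cutoff in Section 3 is the standard device for deducing continuation theorems from fixed point theorems; see [2].

### Tools

Besides existence, uniqueness and continuous dependence for initial value problems, we use two facts.

**Poincaré–Miranda theorem** [3, 5]. *Let $F,G$ be continuous real functions on a closed rectangle. Suppose that $F\le0$ on the left side, $F\ge0$ on the right side, $G\le0$ on the bottom side and $G\ge0$ on the top side. Then $F$ and $G$ have a common zero.*

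**Second-derivative test.** Given a solution, write $Lg=\ddot g+\gamma\dot g$, where $\gamma(t)\ge0$ is the drag coefficient along that solution. *At an interior minimum of $g$ we have $Lg\ge0$, and at an interior maximum we have $Lg\le0$.*

## 2. Arcs stay away from the origin

**Lemma 2.** *Let $a,b,T,R>0$ and $0\le\Theta<2\pi$. There is $\rho_0>0$ such that every solution of (K) on $[0,T]$ with*

$$
r(0)=a,\qquad r(T)=b,\qquad r\le R,\qquad 0\le\theta\le\Theta
$$

*satisfies $r\ge\rho_0$ on $[0,T]$.*

**Proof.** Let $M$ be a bound for $D$ on $0<|x|\le R$. Since $\Theta<2\pi$, we can fix $k>1$ with

$$
\delta:=1+k\cos(\Theta/2)>0 .
$$

For a solution as in the statement, put

$$
\rho=\min r,\qquad v=|\dot x|,\qquad h=v^2-\frac2r,\qquad H=h(0).
$$

Thus $h$ is twice the energy, and $\dot h=-2Dv^2\le0$.

**Step 1: a close approach forces large energy.** Let $\nu=e^{i\Theta/2}$ and

$$
f=r+k\langle x,\nu\rangle=r\bigl(1+k\cos(\theta-\Theta/2)\bigr).
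$$

The positive level curves of this function of $x$ are branches of hyperbolas with a focus at the origin. Along the solution, $\delta r\le f\le(k+1)r$. Hence $\ell:=\min f$ satisfies $0<\ell\le(k+1)\rho$.

If the minimum of $f$ is attained at $0$ or $T$, then

$$
\rho\ge\frac{\delta\min(a,b)}{k+1},\tag{2}
$$

which is a bound of the required kind. So assume from now on that it is attained at an interior time $t_0$.

By (K) and (1), $Lf=(c^2-f)/r^3$. Therefore $c^2\ge\ell$ at $t_0$. Moreover $\dot f=\langle n,\dot x\rangle$, where the vector $n=x/r+k\nu$ satisfies

$$
\langle n,x\rangle=f,\qquad |n|^2=k^2-1+\frac{2f}{r}.
$$

At $t_0$ the velocity is perpendicular to $n$, so $|c|=v\langle n,x\rangle/|n|=v\ell/|n|$. Thus, at $t_0$,

$$
v^2=\frac{c^2|n|^2}{\ell^2}\ge\frac{|n|^2}{\ell}=\frac{k^2-1}{\ell}+\frac2r .
$$

Since $h$ is nonincreasing,

$$
H\ge h(t_0)\ge\frac{k^2-1}{\ell}\ge\frac{k-1}{\rho}.\tag{3}
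$$

In particular $H>0$, and on all of $[0,T]$

$$
v^2\le H+\frac2\rho\le N^2H,\qquad\text{where } N=\sqrt{\frac{k+1}{k-1}}.\tag{4}
$$

By (3), it remains to bound $H$ from above.

**Step 2: the path is short while the energy is nonnegative.** Let $\tau$ be the last time in $[0,T]$ at which $h\ge0$. On $[0,\tau]$ we have $v^2\ge2/r>0$. There we define $z=\langle x,\dot x\rangle/v$, so that $|z|\le r\le R$. From (K),

$$
\frac{d}{dt}\langle x,\dot x\rangle=v^2-\frac1r-Dvz,\qquad \dot v=-Dv-\frac{z}{r^3}.
$$

The drag terms cancel in the derivative of the quotient:

$$
\dot z=v-\frac1{rv}+\frac{z^2}{r^3v}\ \ge\ \frac v2 .\tag{5}
$$

Consequently $\int_0^\tau v\,dt\le4R$.

**Step 3: the energy is bounded.** We have $h(\tau)\le(4R/T)^2$. Indeed, if $\tau<T$ then $h(\tau)=0$. If $\tau=T$, then $v\ge\sqrt{h(T)}$ throughout, and Step 2 gives $T\sqrt{h(T)}\le4R$. Using (4), we obtain

$$
H=h(\tau)+2\int_0^\tau Dv^2\,dt\le\Bigl(\frac{4R}{T}\Bigr)^2+2N\sqrt H\int_0^\tau Dv\,dt.\tag{6}
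$$

The last integral is at most $4MR$. Hence $\sqrt H\le4R/T+8MNR$, and (3) gives

$$
\rho\ge\frac{k-1}{(4R/T+8MNR)^2}.\tag{7}
$$

Take for $\rho_0$ the smaller of the bounds in (2) and (7). ∎

## 3. Proof of Theorem 1

After a rotation, $A=a$ and $B=be^{i\Theta}$, with $a,b>0$ and $0\le\Theta<2\pi$. We construct a solution of (1) with

$$
r(0)=a,\qquad r(T)=b,\qquad\theta(0)=0,\qquad\theta(T)=\Theta .
$$

It is a rectilinear arc if $\Theta=0$, and a counterclockwise arc otherwise. The clockwise arc in (b) then follows by applying the result to the mirror images of $A$, $B$ and $D$.

**Step 1: truncation.** Put $R=\max(1,a,b)+T^2/2$. Take $\rho_0$ from Lemma 2 and set $\varepsilon=\frac12\min(\rho_0,a,b)$. For $r\in\mathbb R$, let $\hat r$ be the point of $[\varepsilon,R]$ nearest to $r$. Consider the system

$$
\ddot r+\gamma\dot r=\frac{c^2}{\hat r^3}-\frac1{\hat r^2},\qquad \dot c=-\gamma c,\qquad\dot\theta=\frac{c}{\hat r^2},\qquad\text{where }\gamma=D(\hat re^{i\theta}),\tag{8}
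$$

with initial data

$$
r(0)=a,\qquad\theta(0)=0,\qquad\dot r(0)=p,\qquad c(0)=q\ge0 .
$$

The system is locally Lipschitz, and $0\le\gamma\le m$, where $m$ is the maximum of $D$ on the annulus $\varepsilon\le|x|\le R$. For $0\le t\le T$, the first two equations give

$$
qe^{-mT}\le c(t)\le q,\qquad \Bigl|\dot r(t)-p\,e^{-\int_0^t\gamma}\Bigr|\le T\Bigl(\frac{q^2}{\varepsilon^3}+\frac1{\varepsilon^2}\Bigr).\tag{9}
$$

So the solution exists on $[0,T]$ and depends continuously on $(p,q)$, uniformly in $t$.

**Step 2: shooting.** Choose a continuous $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,\varepsilon]$ and $1$ on $[2\varepsilon,\infty)$. Define the continuous functions

$$
F(p,q)=r(T)-b,\qquad G(p,q)=\theta(T)-\Theta\,\chi\Bigl(\min_{[0,T]}r\Bigr).
$$

If $q=0$, then $\theta\equiv0$, so $G(p,0)\le0$. By (9), $\theta(T)\ge qTe^{-mT}/R^2$, so there is $Q>0$ with $G(p,Q)\ge0$ for all $p$. Again by (9), $r(T)\to\pm\infty$ as $p\to\pm\infty$, uniformly for $q\in[0,Q]$. So there is $P>0$ with $F(-P,q)\le0\le F(P,q)$ for these $q$.

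By the Poincaré–Miranda theorem, $F$ and $G$ have a common zero in $[-P,P]\times[0,Q]$. Fix the corresponding solution of (8). It satisfies

$$
r(T)=b,\qquad\theta(T)=\Theta\,\chi(\min r).\tag{10}
$$

Since $\theta$ is nondecreasing, $0\le\theta\le\Theta$.

**Step 3: the truncation and the cutoff are inactive.** First, $r\le R$. To see this, let $r+t^2/2$ attain its maximum at $t_1$. If $t_1$ is interior, then at that time

$$
0\ge L(r+t^2/2)\ge1-\frac1{\hat r^2}.
$$

Thus $\hat r(t_1)\le1$, and so $r(t_1)\le1$, because $R>1$. In every case $r(t_1)\le\max(1,a,b)$. Hence $r\le r(t_1)+T^2/2\le R$.

Second, $r>\varepsilon$. Otherwise (10) gives $\theta(T)=0$, so $c\equiv0$ and $Lr=-1/\hat r^2<0$. Then $r$ has no interior minimum, so $r\ge\min(a,b)>\varepsilon$, a contradiction.

Therefore $\hat r=r$, and $x=re^{i\theta}$ solves (K). Lemma 2 now gives $r\ge\rho_0\ge2\varepsilon$, and (10) becomes $\theta(T)=\Theta$. This proves existence in both (a) and (b).

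**Step 4: uniqueness in (a).** Let $\Delta$ be a primitive of the restriction of $D$ to the positive real axis. A rectilinear arc satisfies

$$
\frac{d}{dt}\bigl(\dot r+\Delta(r)\bigr)=-\frac1{r^2}.
$$

Suppose that $r_1\ne r_2$ are two such arcs with the same boundary values. After relabelling, there is an interval $(\alpha,\beta)$ on which $r_2>r_1$, with equality at both ends. The function

$$
W=\dot r_2-\dot r_1+\Delta(r_2)-\Delta(r_1)
$$

then satisfies $W(\alpha)\ge0\ge W(\beta)$. But $\dot W=r_1^{-2}-r_2^{-2}>0$ on $(\alpha,\beta)$, a contradiction. ∎

## 4. Complement: how singular may the drag be?

Drag coefficients proportional to $|x|^{-\beta}$ were studied from the dynamical point of view by Margheri and Misquero [4]. For the Lambert problem, the critical exponent is $3/2$.

**Proposition 3.**

*(i) Theorem 1 remains true if boundedness near the origin is weakened to $\lim_{x\to0}|x|^{3/2}D(x)=0$.*

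*(ii) If $D(x)=2|x|^{-3/2}$, no solution sweeps an angle of $3\pi/2$. In particular, (b) fails for $A=1$, $B=-i$ and every $T>0$.*

**Proof.** (i) Boundedness near the origin was used only to estimate the last integral in (6). Put $\eta=1/(48N^2)$, and choose $M$ so that $D(x)\le M+\eta|x|^{-3/2}$ for $0<|x|\le R$. On $[0,\tau]$ we have $r\ge\max(\rho,|z|)$, and $v\le2\dot z$ by (5). Hence

$$
\int_0^\tau Dv\,dt\le4MR+2\eta\int_{-\infty}^{\infty}\frac{dz}{\max(\rho,|z|)^{3/2}}=4MR+\frac{12\eta}{\sqrt\rho}.
$$

By (4), $1/\sqrt\rho\le N\sqrt H$. So (6) gives

$$
H\le(4R/T)^2+8MNR\sqrt H+H/2 .
$$

This again bounds $H$, and the rest of the proof is unchanged.

(ii) By symmetry, it suffices to rule out a counterclockwise solution that covers $0\le\theta\le3\pi/2$. Take $\theta$ as the independent variable and put $u=1/r$. Then (1) becomes

$$
u''+u=\frac1{c^2},\qquad c'=-\frac2{\sqrt u}.
$$

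For $\theta\in[\pi,3\pi/2]$ and $s\in[0,\pi]$, variation of constants gives

$$
0<u(\theta-s)=u(\theta)\cos s-u'(\theta)\sin s+\int_0^s\frac{\sin(s-\sigma)}{c(\theta-\sigma)^2}\,d\sigma .
$$

Put $w=c^2u$ and $y=c^2u'$. Since $c$ is positive and decreasing, it follows that, at $\theta$,

$$
0<w\cos s-y\sin s+1-\cos s .
$$

Taking $s=\pi$ gives $w<2$. Taking $\tan(s/2)=\sqrt w$ gives $0<3w-w^2-2y\sqrt w$, so $y<\frac32\sqrt w$. Since $w'=y-4\sqrt w$, we get $(\sqrt w)'<-1$ on $[\pi,3\pi/2]$. Therefore

$$
\sqrt{w(3\pi/2)}<\sqrt2-\pi/2<0,
$$

which is impossible. ∎
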